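\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\der}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\gl}{\mathfrak{gl}}

\title{Limits of algebraically integrable foliations \\ in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane foliation with a rational first integral of very large degree is expected to
carry a transverse projective structure of small degree. We show that this principle
fails in every dimension $n\geq 3$, even if arbitrary rigid geometric structures are
allowed. First we prove a density theorem. Every system made of a linear differential
equation over $\CC(x)$ and a tower of quadratures is, after finitely many primitives
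are adjoined, a Zariski limit of systems of bounded degree whose general solution is
rational. Second we construct a convergent sequence of algebraically integrable cubic
vector fields on $\CC^n$ that have no transverse rigid structure of bounded order and
degree. The leaves of the limit are Zariski dense, and the minimal invariant varieties
of its prolongations have unbounded dimension. We finish with a pencil of quadratic
vector fields on $\CC^3$ that behaves similarly, and with a proof that recognizing
algebraic integrability is coNP-hard.
\end{abstract}

\section{Introduction}

Let $\der$ be an algebraic vector field on an irreducible affine variety $X$ over
$\CC$. The minimal invariant variety $V(\der,z)$ of a point $z$ is the Zariski closure
of its trajectory. Its dimension is therefore the transcendence degree of the field
generated by the coordinates of this trajectory. Extending a theorem of G\'omez-Mont
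(see \cite{GM}), Bonnet proved the following result (see \cite{Bo}).

\begin{thm}[Bonnet] \label{bonnet}
There is an integer $p(\der)$ such that $\dim V(\der,z)\leq p(\der)$ for all $z$ in
$X$, with equality outside a countable union of proper subvarieties. The field of
rational first integrals of $\der$ has transcendence degree $\dim X-p(\der)$.
\end{thm}

We say that $\der$ is {\em algebraically integrable} if $p(\der)=1$. Bonnet asks
whether minimal invariant varieties and first integrals can be found effectively. In
the plane this is Poincar\'e's problem. The difficulty is that the degree of a first
integral is not bounded in terms of the degree of the vector field, even when the
analytic types of the singularities are fixed (see \cite{LN}).

The way around this difficulty is to show that a very large degree forces some
structure. For linear equations this is Jordan's theorem: a finite subgroup of
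$GL_r(\CC)$ has an abelian subgroup of bounded index. In the plane, Pereira and Svaldi
conjectured that the Zariski closure of the set of algebraically integrable foliations
of a given degree consists of transversely projective foliations (see \cite{PS}).
Huang, Liu and Zhang recently solved Poincar\'e's problem on surfaces by a statement
of the same kind. They show that either a first integral or a power of an integrating
factor has bounded degree, with bounds that involve the singularities
(see \cite{HLZ}).

In this paper we study limits of algebraically integrable foliations in arbitrary
dimension. We use coordinates $(x,y_1,\dots,y_q)$ on $\CC^n$, where $q=n-1$. A
{\em system} is a rational vector field $\der$ with $\der(x)=1$, and we write $f'$ for
$\der(f)$. A system is {\em rationally solvable} if its solution through a general
point is a rational function of $x$. It is then algebraically integrable. A
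{\em family} of systems is given by an irreducible affine variety $T$ and a formula
$$
\der_\tau=\frac{\der}{\der x}+\sum_{i=1}^q
\frac{P_i(\tau,x,y)}{P_0(\tau,x,y)}\,\frac{\der}{\der y_i},\qquad \tau\in T,
$$
where the $P_i$ are regular on $T\times\CC^n$ and $P_0(\tau,\cdot,\cdot)\neq0$ for
every $\tau$. In particular the members of a family have bounded degree.

\begin{df}
A system is a limit of rationally solvable systems if it belongs to a family in which
the rationally solvable members are Zariski dense.
\end{df}

Our first result shows that there are many such limits.

\begin{thm} \label{density}
Consider a system in the unknowns $y=(y_1,\dots,y_r)$ and $z_1,\dots,z_l$ of the form
\begin{equation} \label{tower}
y'=A(x)\,y,\qquad z_i'=a_iz_i+b_i\quad(1\leq i\leq l),
\end{equation}
where $A$ is any matrix over $\CC(x)$ and $a_i,b_i\in\CC(x,y,z_1,\dots,z_{i-1})$.
Assume that $a_i=R_i'$ for some $R_i\in\CC(x,y,z_1,\dots,z_{i-1})$. Then this system is
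a limit of rationally solvable systems.
\end{thm}

The assumption on $a_i$ can always be met by inserting before $z_i$ a new unknown
$R_i$ with the equation $R_i'=a_i$. So every system (\ref{tower}) is the image of a
limit under a projection that forgets at most $l$ coordinates. The proof also shows
that every Riccati equation over $\CC(x)$ is a limit of rationally solvable Riccati
equations. This is a partial converse to the conjecture of Pereira and Svaldi.

From dimension three on, systems of the form (\ref{tower}) need not preserve any rigid
geometry. To state this precisely, let $J_k$ be the affine space with coordinates $x$
and $y_{i,\alpha}$, where $\alpha\in\NN^q$, $|\alpha|\leq k$ and $y_{i,0}=y_i$. The
{\em prolongation} $\der^{(k)}$ is the system on $J_k$ satisfied by the derivatives
$y_{i,\alpha}=\der_a^\alpha Y_i$ of a solution $Y(x,a)$ that depends holomorphically
on $a\in\CC^q$. We set
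$$
p_k(\der)=p(\der^{(k)}).
$$
The first integrals of the prolongations define the Galois groupoid of Malgrange, and
the sequence $p_k$ measures its size (see \cite{Ma}, \cite{CD}). We will only use the
definition of $p_k$.

\begin{df}
Let $N$ be the number of coordinates $y_{i,\alpha}$ with $|\alpha|=k+1$. The system
$\der$ is $(k,e)$-rigid if $\der^{(k+1)}$ has $N$ rational first integrals of degree
at most $e$ whose Jacobian determinant with respect to these coordinates is not
identically zero.
\end{df}

This covers the usual transverse structures. If the flow preserves a rational affine
connection on the hyperplanes $x=\mathrm{const}$, then the Christoffel symbols of its
pull-back by $a\mapsto Y(x,a)$ make $\der$ rigid with $k=1$. In the same way a
transverse parallelism gives $k=0$, and a transverse projective structure in the plane
gives $k=2$. An algebraically integrable system is $(0,e)$-rigid for some $e$, as one
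sees by differentiating its first integrals with respect to $a$. A nonlinear Jordan
theorem would assert that it is $(k,e)$-rigid with $k$ and $e$ bounded in terms of its
degree and dimension. This is false.

\begin{thm} \label{jordan}
Let $n\geq3$ and let $\lambda_1,\dots,\lambda_{n-2}$ be positive real numbers, linearly
independent over $\QQ$. Consider the quadratic vector field on $\CC^n$
$$
\der=\frac{\der}{\der x}+\sum_{i=1}^{n-2}\lambda_iu_i\frac{\der}{\der u_i}
+\Bigl(1-\bigl(x+\sum_{i=1}^{n-2}\lambda_iu_i\bigr)y\Bigr)\frac{\der}{\der y}.
$$
\begin{enumerate}
\item We have $p(\der)=n$, and $p_k(\der)\geq n+\binom{k+n-2}{n-2}$ for all $k\geq1$.
\item There are polynomial vector fields $\delta_m$ of degree $3$ whose coefficients
converge to those of $\der$, and such that the systems $\der_m=\delta_m/\delta_m(x)$
are rationally solvable.
\item For any $k$ and $e$, only finitely many of the $\der_m$ are $(k,e)$-rigid.
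\end{enumerate}
\end{thm}

So the natural extension of the conjecture of Pereira and Svaldi fails in every
codimension at least two, even for limits in the metric topology. For comparison, the
whole space $J_k$ has dimension of order $k^{n-1}$.

The idea of the proofs is that the primitive of a polynomial is a polynomial. We
multiply each integrand by a power $\Psi^s$ of a function $\Psi$ that vanishes at all
of its poles. The differential equation only involves $s\Psi'/\Psi$, so its degree does
not depend on $s$. For large integers $s$ the poles disappear, and these integers are
Zariski dense in a line that contains $s=0$. Exponentials are treated by Euler's
approximation $(1+R/m)^m$. For linear equations we rely on the Bethe ansatz theorems of
Mukhin, Tarasov and Varchenko. An early precedent in rank two is Nevanlinna's
approximation of functions with polynomial Schwarzian derivative by rational functions
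(see \cite{Ne}).

These results do not settle whether algebraic integrability is decidable in dimension
at least three. The local exponents vary in our families, so a bound depending on the
singularities, as in \cite{HLZ}, is not excluded. We do show in the last section that
no algorithm can work in polynomial time in all dimensions, unless
$\mathrm{P}=\mathrm{NP}$.

\section{Behaviour of the integers $p_k$}

In this section we show that rigidity bounds the sequence $p_k$, and that this bound
passes to limits. We then give a criterion that provides lower bounds. Theorem
\ref{bonnet} is always applied on the affine open set where a common denominator of the
vector field does not vanish.

Let $D_1,\dots,D_q$ be the derivations given by $D_j(x)=0$ and
$D_j(y_{i,\alpha})=y_{i,\alpha+e_j}$, where $(e_j)$ is the standard basis of $\NN^q$.
The prolongations are defined by $\der^{(k)}(y_{i,\alpha})=D^\alpha(\der(y_i))$, so
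they commute with the $D_j$.

\begin{lem} \label{bounded}
If $\der$ is $(k,e)$-rigid, then $p_l(\der)\leq\dim J_{k+1}$ for all $l$.
\end{lem}

\begin{proof}
We may assume that $l>k+1$. Let $F_1,\dots,F_N$ be first integrals as in the
definition. Choose a point of $J_l$ whose minimal invariant variety has dimension
$p_l(\der)$, and where the $F_s$ are regular and have non-zero Jacobian determinant.
We regard the coordinates of $J_l$ as functions of $x$ along its trajectory. Let $K$
be the field generated over $\CC$ by $x$ and the functions $y_{i,\alpha}$ with
$|\alpha|\leq k+1$.

For $0<|\beta|\leq l-k-1$, the function $D^\beta F_s$ is annihilated by $\der^{(l)}$,
so it is constant along the trajectory. Moreover
$$
D^\beta F_s=\sum_{i,\ |\alpha|=k+1}\frac{\der F_s}{\der y_{i,\alpha}}\,
y_{i,\alpha+\beta}+G_{s,\beta},
$$
where $G_{s,\beta}$ involves only coordinates of order at most $k+|\beta|$ and is
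regular wherever $F_s$ is. We can solve these $N$ linear equations for the
$y_{i,\alpha+\beta}$. By induction on $|\beta|$, all coordinates of the trajectory
belong to $K$, whose transcendence degree is at most $\dim J_{k+1}$.
\end{proof}

The next lemma is in the spirit of the specialization theorem of Casale and Davy
(see \cite{CD}).

\begin{lem} \label{limit}
Let $(\der_\tau)_{\tau\in T}$ be a family in which the $(k,e)$-rigid members are
Zariski dense. Then $p_l(\der_\tau)\leq\dim J_{k+1}$ for all $l$ and all $\tau\in T$.
\end{lem}

\begin{proof}
The conditions on $F_1,\dots,F_N$ are polynomial equations and inequations in $\tau$
and in the coefficients of their numerators and denominators. By Chevalley's theorem
the set of $(k,e)$-rigid members is constructible, so it contains a dense open set
$T'$ of $T$.

The fields $\der_\tau^{(l)}$ form a single vector field $\Delta$ on the irreducible
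affine variety $\{P_0\neq0\}\subseteq T\times J_l$, and $\tau$ is constant along its
trajectories. By lemma \ref{bounded}, the minimal invariant varieties of the points
above $T'$ have dimension at most $\dim J_{k+1}$. By theorem \ref{bonnet} we get
$p(\Delta)\leq\dim J_{k+1}$, and so the same bound holds at every point.
\end{proof}

We will use the following theorem of Ostrowski (see \cite{Os}, \cite{Ko}). Let $K$ be a
field of meromorphic germs in one variable that contains $\CC$ and is stable under
differentiation. If some primitives $I_1,\dots,I_N$ of elements of $K$ are
algebraically dependent over $K$, then a non-trivial $\CC$-linear combination of them
belongs to $K$.

\begin{lem} \label{independence}
Let $E$ be such a field, and let $\theta$ be a non-zero germ with
$\rho=\theta'/\theta\in E$. Let $f_1,\dots,f_N$ be elements of $E$ that are linearly
independent over $\CC$. Assume that for every integer $j\neq0$ and every
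$c\in\CC^N$, the equation
\begin{equation} \label{risch}
S'+j\rho S=c_1f_1+\dots+c_Nf_N
\end{equation}
has no non-zero solution $S$ in $E$. Then $\theta$ and the primitives
$\int f_i\theta$ are algebraically independent over $E$.
\end{lem}

\begin{proof}
If $\theta$ were algebraic of degree $d$ over $E$, its norm $S$ would satisfy
$S'=d\rho S$, which is excluded. So $\theta$ is transcendental. If the primitives were
algebraically dependent over $E(\theta)$, there would be $G\in E(\theta)$ and $c\neq0$
with $G'=(\sum c_if_i)\theta$. Expand $G$ as a formal Laurent series
$\sum S_j\theta^j$ over $E$. Then $G'=\sum(S_j'+j\rho S_j)\theta^j$, so $S_1$ is a
non-zero solution of (\ref{risch}) with $j=1$.
\end{proof}

\section{Linear equations with polynomial solutions}

In this section we treat the linear part of theorem \ref{density}. Fix $r\geq1$ and
$N\geq2$, and write $D=d/dx$. For a non-zero polynomial $Q$ of degree at most $N$, let
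$\mathcal L_Q$ be the affine space of operators
\begin{equation} \label{fuchs}
D^r+\sum_{j=1}^r\frac{P_j(x)}{Q(x)^j}\,D^{r-j},\qquad \deg P_j\leq j(N-1).
\end{equation}
Its coordinates are the coefficients of the $P_j$.

Assume that $Q=\prod_{s=1}^N(x-x_s)$, where the $x_s$ are real and distinct. Let
$U=U(\gl_r)^{\otimes N}$, and let $e^{(s)}_{ij}$ be the standard generators of its
$s$-th factor. Consider the row determinant
$$
\mathcal D=\operatorname{rdet}\Bigl(\delta_{ij}D-\sum_{s=1}^N
\frac{e^{(s)}_{ji}}{x-x_s}\Bigr)_{1\leq i,j\leq r}.
$$
The coefficient of $D^{r-j}$ in $\mathcal D$ has poles of order at most $j$ at the
$x_s$, and is $O(x^{-j})$ at infinity. So $\mathcal D$ has the form (\ref{fuchs}), with
polynomials $P_j$ whose coefficients lie in $U$. We need three known results.

\begin{itemize}
\item[(a)] These coefficients commute with each other (see \cite{Ta}).
\item[(b)] On any tensor product of $N$ irreducible polynomial $\gl_r$-modules they are
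simultaneously diagonalizable. If they are replaced by their eigenvalues on a common
eigenvector, the resulting operator in $\mathcal L_Q$ has $r$ linearly independent
polynomial solutions (see \cite{MTV1}, \cite{MTV2}).
\item[(c)] A general polynomial $t^r+\sum_jP_j(x)t^{r-j}$ with $\deg P_j\leq j(N-1)$ is
the characteristic polynomial of an $r\times r$ matrix of polynomials of degree at most
$N-1$ (see \cite{Be}).
\end{itemize}

\begin{lem} \label{bethe}
For such a polynomial $Q$, the operators all of whose solutions are polynomials are
Zariski dense in $\mathcal L_Q$.
\end{lem}

\begin{proof}
Let $G$ be a polynomial function on $\mathcal L_Q$ that vanishes at all these
operators. By (a) we can evaluate $G$ at $\mathcal D$, and we get an element
$G(\mathcal D)$ of $U$. By (b) it acts by zero on all tensor products of polynomial
modules. Seen as an invariant differential operator on $GL_r(\CC)^N$, it therefore
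annihilates every polynomial in the matrix entries. Hence $G(\mathcal D)=0$.

Give weight $j$ to the coefficients of $P_j$. Suppose that $G\neq0$, and let $G_w$ be
its part of highest weight $w$. For the Poincar\'e--Birkhoff--Witt filtration, the
coefficients of $P_j$ in $\mathcal D$ have degree at most $j$. Their symbols in degree
$j$ are the functions of $(A_1,\dots,A_N)\in\gl_r^N$ given by the corresponding
coefficients of
$$
\det\bigl(t-M(x)\bigr),\qquad M(x)=Q(x)\sum_{s=1}^N\frac{A_s}{x-x_s}.
$$
By Lagrange interpolation, $M(x)$ runs through all matrices of degree at most $N-1$. So
these symbols are algebraically independent by (c). The symbol of $G(\mathcal D)$ in
degree $w$ is the value of $G_w$ on them, and hence is not zero. This contradiction
shows that $G=0$.
\end{proof}

\begin{prop} \label{linear}
Let $A$ be an $r\times r$ matrix over $\CC(x)$. Then the system $y'=Ay$ belongs to a
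family $y'=A_\tau(x)y$ with the following property. There is a non-zero polynomial
$\Phi(x)$ such that, for a Zariski dense set of parameters $\tau$, the product
$\Phi y$ is polynomial for every solution $y$.
\end{prop}

\begin{proof}
By the cyclic vector lemma, there are a monic operator $L$ of order $r$ over $\CC(x)$
and a matrix $G\in GL_r(\CC(x))$ such that the solutions of $y'=Ay$ are the vectors
$G\cdot(w,w',\dots,w^{(r-1)})^t$ with $Lw=0$. Let $Q_0$ be a common denominator of the
coefficients of $L$. If $N$ is large enough, $L$ belongs to $\mathcal L_{Q_0}$.

Let $T$ be the space of tuples $\tau=(Q,P_1,\dots,P_r)$ with $\deg Q\leq N$ and
$\deg P_j\leq j(N-1)$, such that the coefficient of $x^{\deg Q_0}$ in $Q$ is not zero.
It is an irreducible affine variety. The polynomials with $N$ distinct real roots are
Zariski dense among those of degree at most $N$. So by lemma \ref{bethe}, the operator
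(\ref{fuchs}) has only polynomial solutions for a Zariski dense set of $\tau$. Let
$C_\tau$ be its companion matrix. We take $A_\tau=G'G^{-1}+GC_\tau G^{-1}$, and for
$\Phi$ a common denominator of the entries of $G$.
\end{proof}

For $r=2$, passing to the quotient $y_1/y_2$ gives the assertion on Riccati equations
made in the introduction.

\section{Proof of theorem \ref{density}}

We are going to adjoin the unknowns $z_i$ one at a time. The denominators of the
rational solutions have unbounded degree, so they cannot appear in the equations. We
keep track of their logarithmic derivatives instead.

Let $\der$ be a system on $\CC^n$. A {\em polynomial deformation} of $\der$ consists of
a family $(\der_\tau)_{\tau\in T}$, a point $\tau_0$ with $\der_{\tau_0}=\der$, a
rational function $h$ on $T\times\CC^n$ and a Zariski dense subset $T^*$ of $T$, subject
to two conditions.

\begin{itemize}
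\item[(i)] The function $h$ is a quotient of regular functions, and its denominator
does not vanish identically on any $\{\tau\}\times\CC^n$.
\item[(ii)] For $\tau\in T^*$ and for a general solution $y(x)$ of $\der_\tau$, there
is a non-zero polynomial $\Phi(x)$, depending on this solution, such that all the
$\Phi y_i$ are polynomials and
$$
h(\tau,x,y(x))=\Phi'(x)/\Phi(x).
$$
\end{itemize}
We may always replace $T$ by an affine open neighbourhood of $\tau_0$. So it is enough
to check the conditions on denominators at $\tau_0$.

\begin{lem} \label{step}
Assume that $\der$ has a polynomial deformation, and let $R,b$ be rational functions on
$\CC^n$. Then the system on $\CC^{n+1}$ obtained by adding the equation
$z'=\der(R)z+b$ has a polynomial deformation.
\end{lem}

\begin{proof}
Write $R=R_1/F$ and $b=B/F$, where $F,R_1,B$ are polynomials on $\CC^n$ of degree at
most $e$. We introduce two new parameters $s$ and $\varepsilon$, and we set
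$$
E=F+\varepsilon R_1,\qquad
g=\frac{\der_\tau(F)}{F}+\frac{\der_\tau(E)}{E}+2eh,\qquad h_1=h+2sg.
$$
To the system $\der_\tau$ we add the equation
\begin{equation} \label{deformed}
z'=\Bigl(\frac{\der_\tau(R)}{1+\varepsilon R}-sg\Bigr)z+b.
\end{equation}
None of the denominators vanishes identically at
$(\tau,s,\varepsilon)=(\tau_0,0,0)$, and at this point (\ref{deformed}) is the given
equation. So we obtain a family over an affine open neighbourhood $T_1$ of this point
in $T\times\CC^2$, and $h_1$ satisfies (i).

Let $T_1^*$ be the set of points $(\tau,s,1/m)$ of $T_1$ such that $\tau\in T^*$ and
$s>m\geq1$ are integers. These pairs $(s,1/m)$ are Zariski dense in $\CC^2$, so $T_1^*$
is Zariski dense in $T_1$. Fix a point of $T_1^*$, a general solution of $\der_\tau$
and its polynomial $\Phi$. Along this solution, the functions
$$
\widetilde F=\Phi^eF,\qquad\widetilde E=\Phi^eE,\qquad\widetilde B=\Phi^eB
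$$
are polynomials in $x$, and the first two are non-zero. We have
$$
g=\frac{(\widetilde F\widetilde E)'}{\widetilde F\widetilde E},\qquad
\frac{R'}{1+R/m}=m\Bigl(\frac{\widetilde E'}{\widetilde E}
-\frac{\widetilde F'}{\widetilde F}\Bigr),\qquad b=\frac{\widetilde B}{\widetilde F}.
$$
Therefore (\ref{deformed}) is equivalent to
$$
\bigl(\widetilde F^{\,s+m}\widetilde E^{\,s-m}z\bigr)'
=\widetilde F^{\,s+m-1}\widetilde E^{\,s-m}\widetilde B.
$$
The right-hand side is a polynomial. Hence so is
$\widetilde F^{\,s+m}\widetilde E^{\,s-m}z$, for every solution $z$. Set
$\Phi_1=\Phi\,(\widetilde F\widetilde E)^{2s}$. Then $\Phi_1z$ and the $\Phi_1y_i$ are
polynomials, and $\Phi_1'/\Phi_1=h+2sg=h_1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{density}]
By proposition \ref{linear}, the system $y'=Ay$ has a polynomial deformation with
$h=\Phi'/\Phi$. If $r=0$, we take a point for $T$, and $h=0$. Applying lemma \ref{step}
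$l$ times, we get a polynomial deformation of (\ref{tower}). By (ii), its members over
$T^*$ are rationally solvable.
\end{proof}

\section{Proof of theorem \ref{jordan}}

Throughout this section we set $R=x^2/2+u_1+\dots+u_{n-2}$. The last equation of $\der$
then reads $y'=1-R'y$.

\begin{lem} \label{nosolution}
Let $j$ be a non-zero integer and let $P\in\CC[u_1,\dots,u_{n-2}]$. The equation
$$
\der(S)+j\Bigl(x+\sum_i\lambda_iu_i\Bigr)S=P
$$
has no non-zero solution $S$ in $\CC(x,u)$.
\end{lem}

\begin{proof}
Let $S$ be a non-zero solution, and let $f$ be an irreducible factor of its
denominator. Then $f$ divides $\der(f)$, since otherwise $\der(S)$ would have a pole of
higher order along $f$ than the other terms. As $\der$ does not raise degrees in
$\CC[x,u]$, the polynomial $f$ is an eigenvector of $\der$.

On $\CC[x,u]$, the operator $\der$ is the sum of the locally nilpotent operator
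$\der/\der x$ and of a diagonal operator that commutes with it. So its eigenvectors do
not involve $x$. The monomials $u^\alpha$ have distinct eigenvalues, hence $f$ is a
monomial in $u$. It follows that $S$ is a polynomial in $x$ over $\CC(u)$, of some
degree $\nu\geq0$. The left-hand side then has degree $\nu+1$ in $x$, whereas $P$ does
not involve $x$.
\end{proof}

\begin{proof}[Proof of the first assertion]
Consider the following solution, which depends on the $n-1$ parameters $(c,C)$:
$$
u_i=c_ie^{\lambda_ix},\qquad y=e^{-R}\Bigl(C+\int_0^xe^R\,dx\Bigr).
$$
Let $K_k$ be the field generated over $\CC$ by $x$ and by the derivatives of order at
most $k$ of $u$ and $y$ with respect to the parameters, taken at $c=(1,\dots,1)$ and
$C=0$. By theorem \ref{bonnet}, $p_k(\der)$ is at least the transcendence degree of
$K_k$.

The functions $x$ and $e^{\lambda_ix}$ are algebraically independent. So they generate
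a differential field $E$ isomorphic to $(\CC(x,u),\der)$. By lemmas \ref{independence}
and \ref{nosolution}, the functions
$$
\theta=e^R\quad\text{and}\quad I_\alpha=\int_0^xu^\alpha e^R\,dx
\qquad(\alpha\in\NN^{n-2})
$$
are algebraically independent over $E$. Since $y=I_0/\theta$, we get $p(\der)=n$.

Now let $k\geq1$. The field $K_k$ contains $\der_Cy=\theta^{-1}$. At the chosen values
of the parameters, we have $\der_c^\alpha(e^R)=u^\alpha\theta$ and
$\der_c^\alpha(e^Ry)=I_\alpha$. By the Leibniz rule, $K_k$ contains $I_\alpha$ for
$|\alpha|\leq k$. Its transcendence degree is therefore at least
$(n-1)+1+\binom{k+n-2}{n-2}$.
\end{proof}

\begin{proof}[Proof of the second assertion]
For $(\varepsilon,\mu)\in\CC\times\CC^{n-2}$, consider the system
\begin{equation} \label{cubic}
u_i'=\frac{\mu_iu_i}{1+\varepsilon x},\qquad
y'=1-\frac{y}{1+\varepsilon R}\Bigl(x+\frac{\sum_i\mu_iu_i}{1+\varepsilon x}\Bigr).
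\end{equation}
Multiplying by $(1+\varepsilon x)(1+\varepsilon R)$, we get a polynomial vector field
of degree at most $3$. It depends polynomially on $(\varepsilon,\mu)$ and equals $\der$
at $(0,\lambda)$. Let $\delta_m$ be its value at the point
$$
\tau_m=\Bigl(\frac1m,\frac{\lfloor m\lambda_1\rfloor}{m},\dots,
\frac{\lfloor m\lambda_{n-2}\rfloor}{m}\Bigr).
$$
Then $\delta_m$ converges to $\der$. Along a solution of $\der_m$ we have
$u_i=c_i(1+x/m)^{\lfloor m\lambda_i\rfloor}$, so $R$ is a polynomial in $x$. The last
equation of (\ref{cubic}) becomes
$$
\bigl((1+R/m)^m\,y\bigr)'=(1+R/m)^m,
$$
and so $y$ is a rational function of $x$.
\end{proof}

\begin{proof}[Proof of the third assertion]
Suppose that $\der_m$ is $(k,e)$-rigid for infinitely many $m$. The Zariski closure of
the corresponding points $\tau_m$ has an irreducible component $T$ that contains
infinitely many of them. Those lying on $T$ are Zariski dense in $T$, and $T$ contains
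their limit $(0,\lambda)$. By lemma \ref{limit}, applied to the family (\ref{cubic})
over $T$, the sequence $p_l(\der)$ is bounded. This contradicts the first assertion.
\end{proof}

\section{Two examples}

Our first example shows that rigidity already fails in a linear pencil of quadratic
vector fields. It may be compared with the plane pencils of Lins Neto, whose members
are all transversely affine. On $\CC^3$, with coordinates $(\xi,\eta,y)$, we set
$$
\Delta_m=\xi(1-\xi-\eta)\frac{\der}{\der\xi}+\eta(m-\xi-\eta)\frac{\der}{\der\eta}
+\bigl(1-y-m(\xi+\eta)y\bigr)\frac{\der}{\der y},\qquad m\in\CC.
$$
For $m\neq0$, we make the birational change of variables $\xi=u/L$, $\eta=mv/L$, where
$L=1+u+v$. Then $\Delta_m$ acts on $\CC(u,v)$ as $\delta=u\,\der_u+mv\,\der_v$, and
$\xi+\eta=\delta(L)/L$. Taking $u$ as independent variable, we get the family of
systems
\begin{equation} \label{pencil}
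\frac{dv}{du}=\frac{mv}{u},\qquad
\frac{dy}{du}=\frac1u\Bigl(1-y-m\,\frac{u+mv}{L}\,y\Bigr).
\end{equation}

\begin{prop}
If $m$ is a positive integer, the system (\ref{pencil}) is rationally solvable. If $m$
is not rational, it satisfies $p=3$ and $p_k\geq k+4$ for all $k\geq1$. For any $k$ and
$e$, it is $(k,e)$-rigid for only finitely many values of $m$.
\end{prop}

\begin{proof}
The general solution is
$$
v=cu^m,\qquad y=\frac1{uL^m}\Bigl(C+\int_1^uL^m\,du\Bigr),
$$
which gives the first statement. The third follows from the second by lemma
\ref{limit}.

Assume that $m$ is not rational. We claim that for an integer $j\neq0$ and a polynomial
$P$, the equation
\begin{equation} \label{tangency}
\delta(S)+jm\,\frac{\delta(L)}{L}\,S=u\,P(v/L)
\end{equation}
has no non-zero solution in $\CC(u,v)$. As in lemma \ref{nosolution}, an irreducible
factor of the denominator of $S$ other than $L$ is an eigenvector of $\delta$, so it is
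$u$ or $v$. Thus $S=L^\nu S_0$, where $\nu$ is an integer and $S_0$ is a Laurent
polynomial not divisible by $L$. The left-hand side of (\ref{tangency}) equals
$$
L^{\nu-1}\bigl((\nu+jm)S_0\,\delta(L)+L\,\delta(S_0)\bigr).
$$
Since $\nu+jm\neq0$, it has order exactly $\nu-1$ along $L=0$. So $P\neq0$. Comparing
leading terms, we find on the line $L=0$ the identity
$$
(\nu+jm)\,S_0\cdot(u+mv)=\gamma\,u\,v^{\deg P},\qquad\gamma\in\CC^*.
$$
At the point $u=m/(1-m)$, $v=1/(m-1)$ of this line, the left-hand side vanishes and the
right-hand side does not. This proves the claim.

Take $c=1$ and $C=0$. The functions $u$ and $v=u^m$ are algebraically independent. By
lemma \ref{independence}, $L^m$ and the primitives $I_i=\int_1^u(v/L)^iL^m\,du$ are
algebraically independent over $\CC(u,v)$. In particular $p=3$. Moreover
$$
\der_Cy=\frac1{uL^m},\qquad \der_c^i(uL^my)=m(m-1)\cdots(m-i+1)\,I_i.
$$
So for $k\geq1$, the field generated by $u$ and the derivatives of order at most $k$
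contains $u,v,L^m,I_0,\dots,I_k$. Hence $p_k\geq k+4$.
\end{proof}

In all these constructions the residues of the integrands vanish because the exponents
are positive. When one exponent is negative, their vanishing is hard to test. Our
second example uses this, by the device of encoding subset sums in a constant term that
is familiar from Plaisted's work (see \cite{Pl}).

\begin{prop}
The problem of deciding whether a quadratic polynomial vector field with integer
coefficients is algebraically integrable is coNP-hard. Here the dimension is part of
the input and the coefficients are written in binary.
\end{prop}

\begin{proof}
Given positive integers $a_1,\dots,a_r,b$, consider the vector field on $\CC^{r+2}$
$$
\dot\xi_i=a_i\xi_i(1-\xi_i),\qquad
\dot w=\Bigl(\sum_ia_i\xi_i-b\Bigr)w,\qquad \dot y=w.
$$
Its general solution satisfies
$$
\xi_i=\frac{c_ie^{a_it}}{1+c_ie^{a_it}},\qquad
w=c\,e^{-bt}\prod_i(1+c_ie^{a_it}).
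$$
So $y$ is the sum of a Laurent polynomial in $e^t$ and of $\kappa t$, where
$$
\kappa=c\sum_{I}\ \prod_{i\in I}c_i
$$
and $I$ runs through the subsets of $\{1,\dots,r\}$ with $\sum_{i\in I}a_i=b$. Hence
$p=1$ if there is no such subset, and $p=2$ otherwise. Deciding whether such a subset
exists is NP-complete (see \cite{Ka}).
\end{proof}

\end{document}
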